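\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\G}{\mathbb G}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[Differential Operators on Graded Singularities]{Differential Operators and Derivations on Graded Singularities: A Finiteness Criterion and Nakai's Conjecture}
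\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated domain over an algebraically closed field of characteristic $0$, let $D_R$ be its ring of differential operators, and let $\Delta_R\subset D_R$ be the subring generated by $R$ and its derivations. We determine exactly when $D_R$ is a finitely generated $\Delta_R$-module. This happens if and only if the spectrum of the Rees algebra of $\Der(R)$ has no divisor over the singular locus. We then prove that such a divisor exists whenever $R$ has a nontrivial grading with no derivations of negative degree. This proves Nakai's conjecture, in a strengthened form, for all such rings, with no restriction on the weights, the dimension, the codimension, or the singular locus. As consequences, we obtain the conjecture for the section ring of every ample line bundle on a projective variety, for every weighted cone over a non-uniruled variety, and for every isolated K-semistable Fano cone singularity.
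\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper compares two rings of operators on a singular affine variety. Let $\kappa$ be an algebraically closed field of characteristic $0$, let $X=\Spec R$ be an integral affine variety of dimension $n$, and let $U$ be its smooth locus. Write $D_R$ for the ring of Grothendieck differential operators on $R$. Write $\Delta_R\subset D_R$ for the subring generated by $R$ and $\Der(R)$. The functions and vector fields on $X$ also generate a commutative algebra of functions on $T^*U$. Its spectrum $Z$ is an affine variety containing $T^*U$ as a dense open set. We will show that three conditions are equivalent:

\medskip

i) $D_R$ is finitely generated as a left $\Delta_R$-module;

\medskip

ii) $D_R$ is finitely generated as a right $\Delta_R$-module; and

\medskip

iii) the complement of $T^*U$ in $Z$ has codimension at least $2$.

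\medskip

We then apply this criterion to graded rings. If $R$ has a nontrivial grading with no derivations of negative degree, then iii) would give a regular connection on an ample line bundle over a complete orbifold curve. No such connection exists, so $D_R$ is not a finite module over $\Delta_R$.

We first recall the conjecture to which this applies and discuss the hypothesis on the grading. We then outline the paper.

\subsection{The Conjectures of Nakai and Zariski--Lipman}
If $X$ is smooth, then $D_R=\Delta_R$ \cite[Corollary 15.5.6]{MR}. Nakai's conjecture, first stated in print in \cite{MV}, asserts the converse. It is sometimes stated under the stronger hypothesis that every operator of order $q\geq1$ is a sum of products of $q$ operators of order at most one. Our results apply to both versions.

Mount and Villamayor proved the conjecture for irreducible curves \cite{MV}. It is also known for quotients of affine space by finite linear groups \cite{Is} and for varieties with smooth normalization \cite{Tr}. For hypersurfaces, Singh proposed looking for an operator of order two that is not generated by derivations \cite{Si}. This has been done for isolated homogeneous hypersurface singularities by Yau, Zhu, and Zuo, and for weighted homogeneous fewnomial singularities by Xiao, Yau, Zhu, and Zuo. Li, Xiao, and Zuo treat isolated hypersurface singularities of modality at most two \cite{LXZ}, and their introduction gives references for these and other cases.

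Becker \cite{Be} and Rego \cite{Re} showed that Nakai's conjecture implies the Zariski--Lipman conjecture, which says that a variety with locally free tangent sheaf is smooth. A recent preprint \cite{OAI} announces a singular normal surface with free tangent sheaf. Such a surface is also a counterexample to Nakai's conjecture (see Section \ref{FreeEx}), so the problem becomes to determine for which singularities the conjecture is true. Graded rings are a natural class to consider, since Hochster proved the Zariski--Lipman conjecture for them \cite{Ho}. None of our proofs uses \cite{OAI}.

\subsection{Derivations of Negative Degree}
A derivation $\delta$ of a graded ring $R=\bigoplus_jR_j$ has degree $d$ if $\delta(R_j)\subset R_{j+d}$ for all $j$. Following custom, we call a nonzero derivation of negative degree a \textbf{negative derivation}.

Wahl conjectured that every normal isolated weighted homogeneous singularity has a positive grading with no negative derivations. This holds for hypersurfaces. It also holds for complete intersections of order at least three or embedding dimension at most five, but it fails in general; see \cite{GS}. Our graded theorem applies to every singularity for which Wahl's conclusion holds, and it does not require the singularity to be normal or isolated.

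We do not settle Nakai's conjecture for all graded rings. Those having a negative derivation for every nontrivial grading are covered only when they fall under Corollary \ref{FreeCor}.

\subsection{Outline of This Paper}
Section \ref{ReesSect} introduces the variety $Z$. It also constructs a birational model $Y\to X$ on which the derivations of $R$ act and generate a vector bundle.

\medskip

Section \ref{CritSect} studies differential operators on $Y$ with bounded poles over the singular locus. Its main point is that the obstruction to lifting a symbol to an operator is supported in codimension $2$ on $Z$. This gives the criterion, in which $\ell$ denotes analytic spread.

\medskip

\noindent\textbf{Theorem \ref{Criterion}}. \textit{The ring $D_R$ is finitely generated as a left, or equivalently right, $\Delta_R$-module if and only if $Z\setminus T^*U$ has codimension at least $2$ in $Z$. This holds if and only if $\ell(\Der(R)_\p)\leq n+\height\p-2$ for every singular prime $\p$.}

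\medskip

Section \ref{GradedSect} treats graded rings. We restrict the Liouville form to a surface in a general fiber of the quotient map $Z\to Z/\!/\G_m$ and apply the residue theorem.

\medskip

\noindent\textbf{Theorem \ref{Graded}}. \textit{If $R$ has a nontrivial $\mathbb Z$-grading with no negative derivations, then $D_R$ is not finitely generated as a left or right $\Delta_R$-module. In particular, $D_R\neq\Delta_R$.}

\medskip

Section \ref{ConsSect} deduces Nakai's conjecture for three classes of rings whose definitions do not mention derivations. These are the section rings of polarized projective varieties (Corollary \ref{FreeCor}), the weighted cones over non-uniruled varieties (Corollary \ref{UniruledCor}), and the isolated K-semistable Fano cone singularities (Corollary \ref{KCor}).

\medskip

An appendix (Section \ref{ExSect}) illustrates the results with three examples.

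\section{Geometry of the Rees Variety}\label{ReesSect}

\subsection{Notation}
Let $K$ be the fraction field of $R$, and put $T:=\Der_\kappa(R)\subset\Der_\kappa(K)$. We regard all operators as elements of $D_K$, so that
\[
D_R=\{P\in D_K:P(R)\subset R\}.
\]
Every subspace of $D_K$ carries the filtration by order, and $\gr D_K=\Sym_K\Der_\kappa(K)$. See \cite[Chapter 15]{MR} for these facts.

\begin{definition}
Let $\cS:=R[T]\subset\gr D_K$ be the Rees algebra of $T$. We call $Z:=\Spec\cS$ the \textbf{Rees variety} of $X$.
\end{definition}

The variety $Z$ is integral of dimension $2n$. The preimage of $U$ under $Z\to X$ is $T^*U$, and we put
\[
Z_\partial:=Z\setminus T^*U.
\]
We have inclusions of algebras, graded by order,
\begin{equation}\label{chain}
\cS\subset\gr\Delta_R\subset\gr D_R\subset\OO(T^*U).
\end{equation}
For a prime $\p$ with residue field $\kappa(\p)$, the analytic spread of $T_\p$ is
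\[
\ell(T_\p):=\dim\bigl(\cS\otimes_R\kappa(\p)\bigr).
\]

Let $J\subset R$ be the radical ideal of $X\setminus U$. We use two theorems of Seidenberg. First, a derivation of a finitely generated $\kappa$-domain preserves its normalization \cite{Se1}. Second, every derivation of $R$ preserves $J$ \cite{Se2}.

\subsection{A Model on Which the Derivations Form a Vector Bundle}
We now blow up the module $T$. Analogous blowups appear in the theory of singular foliations; see, for example, \cite{Mo}. We include a proof of the properties we need.

\begin{lem}\label{Model}
There is a projective birational morphism $Y\to X$, with $Y$ normal, which is an isomorphism over $U$ and has the following properties:
\begin{enumerate}
\item[(a)] $J\OO_Y=\OO_Y(-B)$ for an effective Cartier divisor $B$;
\item[(b)] the subsheaf $\cA:=\OO_Y\cdot T$ of $\Der_\kappa(K)$ is locally free of rank $n$, with local bases consisting of elements of $T$;
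\item[(c)] every $\delta\in T$ preserves $\OO_Y$ and $\OO_Y(-B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the image of $\bigwedge^nT$ in the one-dimensional $K$-vector space $\bigwedge^n_K\Der_\kappa(K)$. For $\delta\in T$, the Lie derivative $L_\delta$ preserves $M$, because $T$ is closed under brackets. Since $\delta(J)\subset J$, it also preserves $N:=JM$.

Let $Y$ be the normalized blowup of the rank-one torsion-free module $N$. It is covered by the spectra of the normalizations of the rings $R[N/b]$, for $0\neq b\in N$. The module $N$ is invertible on $U$, so $Y\to X$ is an isomorphism there.

The product $(J\OO_Y)(M\OO_Y)$ is invertible, and hence so is each factor. This gives (a). Given $y\in Y$, choose $\delta_1,\ldots,\delta_n\in T$ whose wedge product generates $M\OO_{Y,y}$. By Cramer's rule, every element of $T$ is an $\OO_{Y,y}$-linear combination of the $\delta_i$. This gives (b).

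Finally, for $a\in N$ we have
\[
\delta\Bigl(\frac ab\Bigr)=\frac{L_\delta a}{b}-\frac ab\cdot\frac{L_\delta b}{b}\in R[N/b].
\]
Thus $\delta$ preserves $R[N/b]$, and hence its normalization. Since it also preserves $J$, we obtain (c).
\end{proof}

We identify $U$ with $Y\setminus B$. Put
\[
\widetilde Z:=\Spec_Y\Sym\cA,
\]
and let $\widetilde B\subset\widetilde Z$ be the pullback of $B$. The variety $\widetilde Z$ is normal, being a vector bundle over $Y$. Since $\Sym\cA=\OO_Y\cdot\cS$, it is a closed subvariety of $Y\times_XZ$. The projection
\[
q:\widetilde Z\longrightarrow Z
\]
is therefore projective. It is an isomorphism over $T^*U$, and the support of $\widetilde B$ is $q^{-1}(Z_\partial)$.

\begin{lem}\label{FiniteLocus}
There is a closed subset of $Z$ of codimension at least $2$ over whose complement $q$ is finite.
\end{lem}

\begin{proof}
The union of the positive-dimensional components of the fibers of $q$ is a proper closed subset of $\widetilde Z$, so its dimension is at most $2n-1$. Its image is closed and has dimension at most $2n-2$. Away from this image, $q$ is proper and quasi-finite.
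\end{proof}

\section{Lifting Symbols and the Finiteness Criterion}\label{CritSect}

\subsection{Operators With Bounded Poles}
Let $\cU$ be the sheaf of subrings of $D_K$ on $Y$ generated by $\OO_Y$ and $T$. Choose a local basis $\delta_1,\ldots,\delta_n\in T$ of $\cA$. By Lemma \ref{Model}, we have $[\delta_i,\OO_Y]\subset\OO_Y$ and $[\delta_i,\delta_j]\in\cA$. Hence the ordered monomials $\delta^\alpha$ span $\cU$ as a left $\OO_Y$-module. Their symbols are linearly independent over $K$, so
\begin{equation}\label{PBW}
\cU=\bigoplus_{\alpha\in\mathbb N^n}\OO_Y\,\delta^\alpha\quad\text{locally},
\qquad
\gr\cU=\Sym\cA.
\end{equation}
This is a case of Rinehart's Poincar\'e--Birkhoff--Witt theorem \cite{Ri}.

If $t$ is a local equation of $B$, then $t^{\mp1}\delta t^{\pm1}=\delta\pm\delta(t)/t$ lies in $\cU$ by Lemma \ref{Model}(c). For $r\geq0$ we may therefore define a sheaf of $\cU$-bimodules by the local formula
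\[
\cU(rB):=t^{-r}\cU=\cU t^{-r}.
\]
Its associated graded sheaf is $(\Sym\cA)(rB)$. Put
\[
M_r:=\Gamma(Y,\cU(rB)),
\qquad
N_r:=\Gamma\bigl(Y,(\Sym\cA)(rB)\bigr)=\Gamma\bigl(\widetilde Z,\OO(r\widetilde B)\bigr).
\]
Since $\Delta_R\subset\Gamma(Y,\cU)$, the space $M_r$ is a $\Delta_R$-bimodule, and $\gr M_r$ is an $\cS$-submodule of $N_r$.

\begin{lem}\label{Bounded}
If $D_R$ is finitely generated as a left or right $\Delta_R$-module, then $D_R\subset M_{r_0}$ for some $r_0$.
\end{lem}

\begin{proof}
Since $U$ is smooth, $\cU|_U$ is the full sheaf of differential operators on $U$. An element of $D_R$ therefore has, in the bases \eqref{PBW}, coefficients with poles only along $B$. Hence it lies in some $M_r$. Choose $r_0$ so that $M_{r_0}$ contains a finite set of generators, and use that $M_{r_0}$ is a $\Delta_R$-bimodule.
\end{proof}

\subsection{Lifting Symbols in Codimension One}
An element of $N_r$ need not be the symbol of a global operator. As in the calculation for the cubic cone in \cite{BGG}, the obstruction lies in a first cohomology group. The next proposition shows that it vanishes at the generic point of every divisor of $Z$.

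\begin{prop}\label{Lifting}
For every $r\geq0$, the support of the $\cS$-module $N_r/\gr M_r$ has codimension at least $2$ in $Z$.
\end{prop}

\begin{proof}
Put $\cG:=\cU(rB)$, and let $\cG_j$ be its subsheaf of operators of order at most $j$. Both $\widetilde Z\to Y$ and $Z$ are affine, so
\[
H:=H^1(Y,\gr\cG)=H^1\bigl(\widetilde Z,\OO(r\widetilde B)\bigr)=\Gamma\bigl(Z,R^1q_*\OO(r\widetilde B)\bigr).
\]
Since $q$ is projective, $H$ is a finitely generated $\cS$-module. By Lemma \ref{FiniteLocus}, its support has codimension at least $2$. It suffices to show that $N_r/\gr M_r$ has a finite filtration whose factors are subquotients of $H$.

Let $h$ be a central variable, and let $\widehat\Delta\subset D_K[h]$ be the subring generated by $R$, $h$, and $hT$. It is graded by powers of $h$. The relations
\[
[h\delta,f]=h\,\delta(f),\qquad [h\delta,h\delta']=h\cdot h[\delta,\delta']
\]
show that $\widehat\Delta/h\widehat\Delta$ is a finitely generated commutative algebra. Hence $\widehat\Delta$ is Noetherian.

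The ring $\widehat\Delta$ acts by left multiplication on $\widehat\cG:=\bigoplus_{j\geq0}\cG_jh^j$, and there is an exact sequence of sheaves of $\widehat\Delta$-modules
\[
0\longrightarrow\widehat\cG\xrightarrow{\ h\ }\widehat\cG\longrightarrow\gr\cG\longrightarrow0.
\]
The action on $\gr\cG$ factors through the surjection $\widehat\Delta\to\cS$. Put $W:=H^1(Y,\widehat\cG)$, and write $W[h^i]$ for the kernel of $h^i$ on $W$. The long exact sequence gives
\begin{equation}\label{LES}
N_r/\gr M_r\cong W[h],\qquad W/hW\hookrightarrow H.
\end{equation}

The module $W$ is nonnegatively graded, and $W/hW$ is finitely generated by \eqref{LES}. By the graded Nakayama lemma, $W$ is finitely generated, and hence Noetherian. Choose $e$ with $W[h^{e+1}]=W[h^e]$. If $h^ew$ is killed by $h$, then $w\in W[h^{e+1}]$, and so $h^ew=0$. Thus $W[h]\cap h^eW=0$.

The submodules $W[h]\cap h^iW$, for $0\leq i\leq e$, therefore form a finite filtration of $W[h]$. Its $i$-th factor embeds in $h^iW/h^{i+1}W$, which is a quotient of $W/hW$. By \eqref{LES}, every factor is a subquotient of $H$.
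\end{proof}

\subsection{Proof of the Criterion}

\begin{thm}\label{Criterion}
Let $R$ be a finitely generated $\kappa$-domain of dimension $n$. The following are equivalent:
\begin{enumerate}
\item[(i)] $D_R$ is a finitely generated left $\Delta_R$-module;
\item[(ii)] $D_R$ is a finitely generated right $\Delta_R$-module;
\item[(iii)] $Z_\partial$ has codimension at least $2$ in $Z$;
\item[(iv)] $\ell(T_\p)\leq n+\height\p-2$ for every prime $\p\supset J$.
\end{enumerate}
\end{thm}

\begin{proof}
The dimension of $Z_\partial$ is the maximum of $\dim(R/\p)+\ell(T_\p)$ over the primes $\p\supset J$. Since $\dim(R/\p)=n-\height\p$, conditions (iii) and (iv) are equivalent.

Suppose that (iii) holds. Then $T^*U$ also has complement of codimension at least $2$ in the normalization of $Z$. Hence $\OO(T^*U)$ is the normalization of $\cS$, which is a finite $\cS$-module. By \eqref{chain}, $\gr D_R$ is a finite $\cS$-module. Lift a finite set of homogeneous generators to $D_R$. By induction on order, these lifts generate $D_R$ over $\Delta_R$ on either side. This proves (i) and (ii).

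Now suppose that (i) or (ii) holds, and choose $r_0$ as in Lemma \ref{Bounded}. Let $\overline R$ be the normalization of $R$, and fix $0\neq c\in R$ with $c\overline R\subset R$. Then
\begin{equation}\label{conductor}
c\,D_{\overline R}\subset D_R\subset M_{r_0}.
\end{equation}

\smallskip
\noindent\textbf{The singular locus has codimension at least $2$.}
Otherwise, there is a prime divisor $\Gamma$ of $\Spec\overline R$ lying over $X\setminus U$. Let $v$ be its valuation, and choose $u\in\overline R$ with $v(u)=1$. The morphism $Y\to\Spec\overline R$ is an isomorphism at the generic point of $\Gamma$. There $B$ has local equation $u^e$ for some $e>0$.

For $\delta\in T$, Lemma \ref{Model}(c) shows that $e\,\delta(u)/u$ is regular along $\Gamma$. Thus sections of $\cU$ do not decrease $v$, and elements of $M_{r_0}$ decrease it by at most $er_0$.

On the other hand, $\Spec\overline R$ is smooth at the generic point of $\Gamma$. So there is a derivation $\partial$ of $\overline R$ with $v(\partial u)=0$. For every $j\geq1$ we have
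\[
v\bigl(c\,\partial^j(u^j)\bigr)=v(c).
\]
By \eqref{conductor}, this forces $v(c)\geq j-er_0$ for all $j$, which is impossible.

\smallskip
\noindent\textbf{The set $Z_\partial$ contains no divisor.}
By the previous step, $\overline R=\OO(U)$. Every element of $M_r$ is regular on $U$, so it lies in $D_{\overline R}$. Taking symbols in \eqref{conductor} gives
\begin{equation}\label{symbolbound}
c\cdot\gr M_r\subset N_{r_0}\qquad\text{for all }r\geq0.
\end{equation}

Suppose that $F\subset Z_\partial$ is a prime divisor of $Z$. Choose a prime divisor $\widetilde F\subset\widetilde Z$ dominating it. Let $w$ be the valuation of $\widetilde F$, and let $e>0$ be the multiplicity of $\widetilde B$ along $\widetilde F$.

By Lemma \ref{FiniteLocus}, the generic point of $F$ has a principal open neighborhood whose preimage under $q$ is affine. The sections of $\OO(r\widetilde B)$ over this preimage form a localization of $N_r$. Hence $N_r$ generates the stalk of $\OO(r\widetilde B)$ at the generic point of $\widetilde F$. By Proposition \ref{Lifting}, the modules $\gr M_r$ and $N_r$ have the same localization at the generic point of $F$, so $\gr M_r$ generates this stalk too.

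There is therefore an element $\sigma\in\gr M_r$ with $w(\sigma)=-re$. Now \eqref{symbolbound} gives $w(c)-re\geq-r_0e$ for every $r$, which is impossible. This proves (iii).
\end{proof}

\section{Graded Singularities}\label{GradedSect}

We call a graded $\kappa$-algebra \textbf{positively graded} if it vanishes in negative degrees and its degree-zero part is $\kappa$. We denote the vertex of its spectrum by $0$. The Euler derivation $E$ of a graded ring multiplies each homogeneous element by its degree.

\subsection{A Residue Calculation}
A line bundle with a regular connection on a smooth complete curve has degree zero \cite{At}. We need the following weighted form of this classical fact.

\begin{lem}\label{Residue}
Let $S$ be the spectrum of a finitely generated, positively graded domain of dimension $2$. There is no regular $\G_m$-invariant $1$-form $\alpha$ on $S\setminus\{0\}$ with $\alpha(E)=1$.
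\end{lem}

\begin{proof}
Suppose that $\alpha$ exists. The normalization is again positively graded, so after pulling back $\alpha$ we may assume that $S$ is normal. Then $S\setminus\{0\}$ is smooth, and $C:=\Proj\OO(S)$ is a smooth projective curve. The fiber of $\varphi:S\setminus\{0\}\to C$ over a point $a$ is a single orbit $O_a$, with some multiplicity $e_a\geq1$.

Choose a nonzero homogeneous function $g$ of degree $m>0$, and put
\[
\beta:=\alpha-\frac1m\,\frac{dg}{g}.
\]
This form is invariant, and $\beta(E)=0$. If $x\in\kappa(C)$ is nonconstant, then the rational $1$-forms annihilating $E$ are the multiples of $dx$. Thus $\beta=f\,dx$ with $f$ invariant, that is, with $f\in\kappa(C)$. Hence $\beta=\varphi^*\gamma$ for a rational $1$-form $\gamma$ on $C$.

Along $O_a$, the form $\beta$ has at most a logarithmic pole, with residue $-\ord_{O_a}(g)/m$. If $\gamma$ had a pole of order $j+1\geq2$ at $a$, then $\varphi^*\gamma$ would have a pole of order $e_aj+1\geq2$ along $O_a$. So $\gamma$ has at most simple poles, and
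\[
\Res_a\gamma=-\frac{\ord_{O_a}(g)}{m\,e_a}\leq0.
\]
Since $\dim S=2$, the function $g$ vanishes on at least one orbit $O_a$. The sum of the residues of $\gamma$ is therefore a negative rational number. This contradicts the residue theorem.
\end{proof}

\subsection{A Divisor Over the Singular Locus}

\begin{thm}\label{Graded}
Let $R=\bigoplus_{d\in\mathbb Z}R_d$ be a finitely generated graded $\kappa$-domain with $R\neq R_0$. Suppose that $R$ has no negative derivations. Then $Z_\partial$ contains a divisor of $Z$. Consequently, $D_R$ is not finitely generated as a left or right $\Delta_R$-module.
\end{thm}

\begin{proof}
The module $T$ is graded, and $0\neq E\in T_0$. Since $R_dE\subset T_d$, the ring $R$ vanishes in negative degrees. The gradings of $R$ and $T$ induce a nonnegative grading
\[
\cS=\bigoplus_{d\geq0}\cS_d.
\]
This is the grading by degree, not by order; in particular, $E\in\cS_0$.

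The corresponding $\G_m$-action on $Z$ extends the natural action on $T^*U$. Let $\widetilde E$ be its generating vector field, and let $\theta$ be the Liouville $1$-form on $T^*U$. Then $\theta$ is invariant, and
\begin{equation}\label{moment}
\theta(\widetilde E)=E,
\end{equation}
where the right-hand side is regarded as a function on $T^*U$.

The fixed locus $Z^0=V(\cS_{>0})$ is isomorphic to the integral variety $\Spec\cS_0$. The inclusion $\cS_0\subset\cS$ defines an invariant retraction
\[
\rho:Z\longrightarrow Z^0.
\]
We claim that $Z^0\subset Z_\partial$. By hypothesis, all derivations preserve the nonzero ideal $R_{>0}$. At a smooth point of $X$, no nonzero proper ideal of the local ring is stable under all derivations, as one sees by differentiating an element of least order. Hence $V(R_{>0})\subset X\setminus U$. Since $Z^0$ lies over $V(R_{>0})$, the claim follows.

Suppose now, for contradiction, that $\dim Z_\partial\leq2n-2$. Put $r:=2n-\dim Z^0$. The claim gives $r\geq2$. For a general closed point $z\in Z^0$, we have:
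\begin{enumerate}
\item[(a)] $\rho^{-1}(z)$ has pure dimension $r$;
\item[(b)] $\rho^{-1}(z)\cap Z_\partial$ has dimension at most $r-2$;
\item[(c)] $\lambda:=E(z)$ is nonzero.
\end{enumerate}
Here (a) and (b) follow from the theorem on fiber dimensions, applied to $Z$ and to each component of $Z_\partial$. Property (c) holds because $E$ is a nonzero element of the domain $\cS_0$.

Let $\Phi$ be an irreducible component of $\rho^{-1}(z)$, with its reduced structure. It is $\G_m$-stable, and its coordinate ring is positively graded with vertex $z$. The projective variety $\Proj\OO(\Phi)$ has dimension $r-1\geq1$. By (b), the closed subset of it defined by $\Phi\cap Z_\partial$ has codimension at least $2$. Intersecting $r-2$ general very ample divisors and taking a component, we obtain a complete integral curve that misses this subset. Let $S\subset\Phi$ be the cone over that curve. Then
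\[
S\setminus\{z\}\subset T^*U.
\]

The function $E$ is constant on the fibers of $\rho$, so it equals $\lambda$ on $S$. By \eqref{moment}, the restriction of $\theta/\lambda$ to $S\setminus\{z\}$ is a regular invariant $1$-form taking the value $1$ on the Euler field of $S$. This contradicts Lemma \ref{Residue}.

Thus $Z_\partial$ contains a divisor, and Theorem \ref{Criterion} gives the last assertion.
\end{proof}

\section{Three Classes of Cones}\label{ConsSect}

Throughout this section, $R$ is a finitely generated, positively graded domain, and $\m:=R_{>0}$. A negative derivation of $R$ is locally nilpotent, so it integrates to an action of $\G_a$.

\subsection{Cones Over Polarized Varieties}
The following lemma is a form of the theorem of Mori--Sumihiro and Wahl on vector fields vanishing along an ample divisor \cite{MS,Wa}. We give a proof that does not require normality.

\begin{lem}\label{Split}
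Suppose that $\G_m$ acts freely on $X\setminus\{0\}$ and that $R$ has a negative derivation $\delta$. Then $R=A[s]$ is a polynomial ring in one homogeneous variable over the graded subring $A=\ker\delta$.
\end{lem}

\begin{proof}
We first show that $\delta(\m)\not\subset\m$. Suppose otherwise. Let $f_1,\ldots,f_N$ be homogeneous generators of $R$, of degrees $d_i>0$. The element $\delta^jf_i$ lies in $\m$ and has degree at most $d_i-j$, so it vanishes for $j\geq d_i$.

Choose $x\in X$ at which some $\delta f_i$ is nonzero. The $\G_a$-orbit $\gamma$ of $x$ has coordinates
\[
\gamma_i(t)=\sum_{j\geq0}(\delta^jf_i)(x)\,\frac{t^j}{j!}.
\]
These are polynomials with $\deg\gamma_i<d_i$, and they are not all constant. Write
\[
\max_i\frac{\deg\gamma_i}{d_i}=\frac ab
\]
in lowest terms. This number lies strictly between $0$ and $1$, so $b\geq2$.

The curve $\tau\mapsto\tau^a\cdot\gamma(\tau^{-b})$ in $X$ has coordinates $\tau^{ad_i}\gamma_i(\tau^{-b})$, which are polynomials in $\tau$. Let $y\in X$ be its value at $\tau=0$. Then $f_i(y)\neq0$ exactly when $b\deg\gamma_i=ad_i$, and in that case $b$ divides $d_i$. Thus $y\neq0$, and $y$ is fixed by the $b$-th roots of unity. This contradicts freeness.

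There is therefore a homogeneous $s\in\m$ with $\delta s\notin\m$. Since $\delta s$ is homogeneous, it is a nonzero constant, and we may assume that $\delta s=1$. The slice theorem for locally nilpotent derivations now gives $R=(\ker\delta)[s]$.
\end{proof}

\begin{cor}\label{FreeCor}
Suppose that $\G_m$ acts freely on $X\setminus\{0\}$. Then $D_R$ is a finitely generated $\Delta_R$-module if and only if $R$ is a polynomial ring. In particular, Nakai's conjecture holds for
\[
R=\bigoplus_{m\geq0}H^0(V,L^{\otimes m})
\]
for every integral projective variety $V$ and every ample line bundle $L$ on $V$.
\end{cor}

\begin{proof}
For a polynomial ring, $D_R=\Delta_R$. For the converse we use induction on $n$, the case $n=0$ being trivial. Let $n>0$, and suppose that $D_R$ is finite over $\Delta_R$. By Theorem \ref{Graded}, $R$ has a negative derivation. Hence $R=A[s]$ as in Lemma \ref{Split}.

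The ring $A\cong R/(s)$ is again positively graded, with a free action away from the vertex. We have $\Der(R)=R\cdot\Der(A)\oplus R\,\partial_s$. Hence the Rees variety of $R$ and its subset $Z_\partial$ are the products of those of $A$ with $\mathbb A^2$. By Theorem \ref{Criterion}, $D_A$ is finite over $\Delta_A$. By induction, $A$ is a polynomial ring, and so is $R$.

For the last assertion, both $L^{\otimes m}$ and $L^{\otimes(m+1)}$ are globally generated when $m$ is large. The stabilizer of a point of $X\setminus\{0\}$ therefore has order dividing both $m$ and $m+1$.
\end{proof}

\subsection{Weighted Cones Over Non-Uniruled Varieties}
In the next corollary, the stabilizers of the action are arbitrary.

\begin{cor}\label{UniruledCor}
If $n\geq2$ and $\Proj R$ is not uniruled, then $D_R$ is not a finitely generated $\Delta_R$-module.
\end{cor}

\begin{proof}
By Theorem \ref{Graded}, it suffices to exclude a negative derivation $\delta$. The kernel of such a derivation on $R$ has transcendence degree $n-1\geq1$, whereas the kernel of $E$ is $\kappa$. Thus $\delta$ and $E$ are linearly independent over $K$. The general orbits of the associated $\G_a$-action therefore map nonconstantly to $\Proj R$. Their images form a dominant family of rational curves, contrary to the hypothesis.
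\end{proof}

This applies, for example, to $\bigoplus_{m\geq0}H^0(V,\lfloor mH\rfloor)$ for every ample $\mathbb Q$-divisor $H$ on a normal, non-uniruled projective variety $V$ of positive dimension.

\subsection{K-Semistable Fano Cones}
Let $\kappa=\mathbb C$. A \textbf{Fano cone singularity} consists of an affine variety $X=\Spec R$ with klt singularities, an effective action of a torus $\mathbb T$, and a real cocharacter $\xi$ of $\mathbb T$. One requires that $R^{\mathbb T}=\mathbb C$ and that $\xi$ be positive on all nonzero weights of $R$. The vector $\xi$ defines a valuation $\mathrm{wt}_\xi$ centered at the vertex. Its value on a function is the least $\xi$-weight of a nonzero homogeneous component.

We use two published results. The cone $(X,\xi)$ is K-semistable if and only if $\mathrm{wt}_\xi$ minimizes the normalized volume among valuations centered at the vertex \cite{LX}. For every klt singularity, this minimizer is unique up to scaling \cite{XZ}.

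\begin{cor}\label{KCor}
Let $(X,\xi)$ be a K-semistable Fano cone singularity whose singular locus is exactly its vertex. Then $D_R$ is not a finitely generated $\Delta_R$-module.
\end{cor}

\begin{proof}
Every automorphism of $X$ fixes the vertex, and it preserves normalized volumes and log discrepancies. By the two results just quoted, it preserves $\mathrm{wt}_\xi$.

Suppose that $\delta\neq0$ is a $\mathbb T$-homogeneous derivation of negative $\xi$-weight. It is locally nilpotent, so $\exp(\delta)$ is an automorphism. If $f$ is homogeneous and $\delta f\neq0$, then $\mathrm{wt}_\xi(\exp(\delta)f)<\mathrm{wt}_\xi(f)$. This is a contradiction.

Choose finitely many homogeneous generators of the algebra $R$, of nonzero weights $u_i$, and of the module $T$, of weights $\chi_j$. We have shown that $\eta=\xi$ solves the system
\[
\langle u_i,\eta\rangle>0,\qquad\langle\chi_j,\eta\rangle\geq0.
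\]
These inequalities are homogeneous with integer coefficients, so they also have an integral solution. It defines a positive grading of $R$ with no negative derivations, and Theorem \ref{Graded} applies.
\end{proof}

\begin{rem}
Cones over compact Sasaki--Einstein manifolds are K-semistable \cite{CS}. Corollary \ref{KCor} therefore proves Nakai's conjecture for isolated Calabi--Yau cone singularities, including the irregular ones.
\end{rem}

\section{Appendix: Some Examples}\label{ExSect}

\subsection{The Quadric Cone}
Let $R=\kappa[x_1,\ldots,x_N]/(\sum_ix_i^2)$, with $N\geq3$. There are no negative derivations, so $\Delta_R$ lies in nonnegative degrees. The well-known operators
\[
(2E+N-2)\,\partial_i-x_i\sum_j\partial_j^2
\]
preserve the defining ideal and give nonzero elements of $D_R$ of degree $-1$; see \cite{KM}. Their powers have arbitrarily negative degrees. In this case, the conclusion of Theorem \ref{Graded} can be read off from the grading of $D_R$.

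\subsection{The Cubic Cone}
Let $R=\kappa[x,y,z]/(x^3+y^3+z^3)$. Bernstein, Gelfand, and Gelfand showed that $D_R$ has no elements of negative degree and that its degree-zero part is $\kappa[E]$ \cite{BGG}. Here the fixed locus $Z^0$ is a line in the fourfold $Z$, so the divisor given by Theorem \ref{Graded} is not the fixed locus. The operators that lie outside $\Delta_R$ do not lower degrees, and the criterion detects them through the poles of their symbols.

\subsection{A Locally Free Tangent Sheaf}\label{FreeEx}
Suppose that $X$ is normal and $T$ is projective. Then $Z$ is a vector bundle over $X$, so $Z$ is normal and $Z_\partial$ has codimension at least $2$. All the inclusions in \eqref{chain} are equalities, and hence $D_R=\Delta_R$. This recovers the observation of Becker and Rego for normal varieties, and it applies to the surface announced in \cite{OAI}.

\end{document}
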